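\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\para}[1]{\vspace{0.2cm}\noindent{\bf #1.}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\val}{\mathrm{val}}

\begin{document}

\title{Regularity and unambiguity for trees in nominal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We look for a notion of regular language over an infinite alphabet that applies to trees as well as to words. We prove a Myhill-Nerode theorem in which the number of derivatives of a language is replaced by their linear rank. The resulting class is also defined by constant-size communication, by integer weighted automata, and by low rank in two different characteristics. It is closed under Boolean operations and has a decidable inclusion problem. For words, the communication model has been conjectured to coincide with unambiguous register automata. We show that for trees it does not. Unambiguous tree automata are not closed under complement, and they do not separate disjoint nondeterministic ones.
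\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider words and trees whose letters carry data values from an infinite set $\D$, where data values can be tested only for equality. Finite automata lift to this setting, but models that agree over finite alphabets come apart. Three languages of words show how.
\begin{itemize}
\item \emph{The first letter appears again.} A deterministic automaton recognizes this language with one register.
\item \emph{The last letter appears before.} No deterministic automaton recognizes this language. An automaton that guesses the last letter does, and it has at most one accepting run on each input. Such an automaton is called \emph{unambiguous}.
\item \emph{Some letter appears twice.} A nondeterministic automaton recognizes this language, but none recognizes its complement.
\end{itemize}
Boja\'nczyk, Klin and Lasota~\cite{BKL14} proved a Myhill-Nerode theorem for the deterministic model, and noted that it was not settled which model deserves to be called regular. Unambiguous automata have since become the main candidate. Colcombet~\cite{Col12,Col15} conjectured that they are closed under complement, and that they separate any two disjoint nondeterministic languages. Boja\'nczyk, Lopez, Stefa\'nski and Yaghoubi~\cite{BLSY26} conjectured that they recognize exactly the languages that two parties, holding a prefix and a suffix of the input, can decide with a bounded number of messages.

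These conjectures concern words. However, one of the main motivations for infinite alphabets is XML, where inputs are trees, and over finite alphabets the notion of regularity passes from words to trees without change. We show that unambiguity does not make this passage, and we describe a notion that does.

\subsection{Contribution}

\para{A linear Myhill-Nerode theorem}
The derivative of a tree $t$ with respect to a language $L$ tells for which contexts $c$ the tree $c[t]$ is in $L$. We call $L$ \emph{regular} if its derivatives lie in an orbit finitely spanned vector space over $\Q$. Theorem~\ref{thm:MN} gives six equivalent definitions. One is the communication model of~\cite{BLSY26}. Another is recognition by a weighted automaton over $\Z$, which we build directly from the language. A third is in the style of Cobham's theorem: it is enough to have orbit finite rank over two fields of different characteristics, although one field of positive characteristic is not enough.

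\para{Decidability}
Regular languages are closed under Boolean operations and include the unambiguous ones. We prove that inclusion is decidable for them, and for the larger class defined by weighted automata over finite commutative rings, with different characteristics mixed freely (Theorem~\ref{thm:modular}). Among finite commutative semirings, the rings are exactly those for which this is so.

\para{Unambiguity fails for trees}
The tree versions of all three conjectures above are false. There are two disjoint languages of one-register tree automata that no regular language separates (Theorem~\ref{thm:sep}). There is an unambiguous two-register tree automaton whose complement is not recognized by any nondeterministic automaton (Theorem~\ref{thm:compl}). This complement can be decided with bounded communication.

\para{What is not proved}
We do not settle the conjectures for words. Theorem~\ref{thm:MN} turns the conjecture of~\cite{BLSY26} into an equivalent statement about weighted automata. Our counterexamples show that a proof of any of the three must use the fact that the input does not branch.

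\subsection{Background}

\para{Automata for infinite alphabets}
Register automata are due to Kaminski and Francez~\cite{KF94}; see~\cite{KT08} for trees. We use the orbit finite formulation of~\cite{BKL14}. Universality of nondeterministic automata is undecidable~\cite{NSV04}. For word automata without guessing, a language that is nondeterministic together with its complement is deterministic~\cite{KLT21}. See~\cite{Pio26} for a recent discussion of Colcombet's separation conjecture.

\para{Weighted automata and protocols}
Orbit finitely spanned vector spaces were developed in~\cite{BFKM24}, where they are used to decide equivalence of weighted word automata over a field, and hence of unambiguous ones. The closest work to ours is~\cite{BLSY26}. It introduces protocols for infinite alphabets and proves, for words, that unambiguous automata have protocols and that protocols can be simulated by weighted automata. The direction that we add goes from weighted automata back to protocols.

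\para{Boolean functions}
Several of our tools come from query complexity. We use two theorems on degree and sensitivity~\cite{NS94,Hua19}. Our protocol lowers a degree by hitting all monomials, which adapts an argument of Nisan and Smolensky, see~\cite{BW02}. That a Boolean function of many variables cannot have low degree in two characteristics is due to Gopalan, Lovett and Shpilka~\cite{GLS10}, and Ramsey arguments such as ours are standard for modular counting~\cite{Str94}. In Section~\ref{sec:compl}, a name stored in a table selects one run of an ambiguous automaton. This resembles the cheat sheets of~\cite{ABK16}.

\subsection{Structure of the paper}

The paper has two parts. The first, Sections~\ref{sec:trees}--\ref{sec:modular}, develops regular languages and proves the Myhill-Nerode and decidability theorems. The second, Sections~\ref{sec:sep}--\ref{sec:persp}, contains the counterexamples and some open questions. It uses from the first part only the definitions, Lemma~\ref{lem:linear} and Corollary~\ref{cor:closure}.

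\part{Regular languages}

\section{Trees and automata}\label{sec:trees}

\para{Nominal sets}
We work in the equality symmetry~\cite{BKL14}. The set $\D$ is countably infinite, its elements are called \emph{atoms}, and $G$ is the group of all its permutations, acting on the right. For finite $S\subseteq\D$, the subgroup $G_S$ fixes $S$ pointwise. Each element $x$ of a nominal set has a least support $\supp(x)$, and we refer to its members as the atoms of $x$.

We use the following standard facts. Orbit finite sets are closed under finite products. In an orbit finite set, least supports have bounded size, and there are finitely many $G_S$-orbits for every $S$. If a finite set is supported by $S$, then so is each of its elements.

\para{Trees}
An \emph{alphabet} is an orbit finite set with an equivariant arity function. Trees over it are finite terms. A \emph{context} is a tree with one hole $\Box$, and $c[t]$ is the context $c$ with the tree $t$ in the hole. A \emph{language} is an equivariant set $L$ of trees, and we write $L(t)\in\{0,1\}$ for its characteristic function. Words are the case of one nullary letter with all other letters unary; then trees are prefixes and contexts are suffixes.

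\begin{defi}
A \emph{nondeterministic automaton} consists of
\begin{itemize}
\item an orbit finite set $Q$ of states;
\item an equivariant set of accepting states;
\item an equivariant set of transitions $(\sigma,q_1,\dots,q_n,q)$, where $\sigma$ is a letter of arity $n$.
\end{itemize}
A run labels the nodes of a tree with states in accordance with the transitions. It is accepting if the root has an accepting state. The automaton is \emph{unambiguous} if each tree has at most one accepting run. It has $d$ \emph{registers} if each state has at most $d$ atoms.
\end{defi}

A state may contain atoms that do not occur below it, so guessing is allowed. We will repeatedly use the following consequence of equivariance.

\begin{lem}\label{lem:swap}
Suppose that an accepting run on $c[t]$ has state $q$ at the root of $t$, and that $q\pi=q$. Then $c[t\pi]$ has an accepting run that agrees with the original one on $c$.
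\end{lem}
\begin{proof}
Apply $\pi$ to the part of the run inside $t$.
\end{proof}

\begin{defi}
A \emph{weighted automaton} over a commutative semiring $R$ consists of
\begin{itemize}
\item an orbit finite set $Q$ of states;
\item an equivariant function $\gamma:Q\to R$;
\item an equivariant function $\delta$ that maps $(\sigma,q_1,\dots,q_n)$, with $\sigma$ of arity $n$, to a finite $R$-linear combination of states.
\end{itemize}
Extend $\delta$ multilinearly and $\gamma$ linearly. A tree $t=\sigma(t_1,\dots,t_n)$ has the vector $v_t=\delta(\sigma,v_{t_1},\dots,v_{t_n})$ and the value $\val(t)=\gamma(v_t)$.
\end{defi}

Every state that appears in $v_t$ is supported by $\supp(t)$. Let $\lambda_c(q)$ be the value of $c$ when the hole is given the vector $q$. This is an equivariant function of $(c,q)$, and
\begin{equation}\label{eq:split}
\val(c[t])=\sum_q v_t(q)\,\lambda_c(q).
\end{equation}

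\begin{exa}\label{ex:count}
The number of distinct letters in a word over $\D$ is computed by a weighted automaton over $\Z$. A run chooses a position, stores its letter, and dies if that letter appears again. All weights are $0$ or $1$. The same automaton over $\Z_2$ computes the parity of the number of distinct letters.
\end{exa}

\para{Matrices}
A \emph{matrix} is an equivariant function $M:X\times Y\to\{0,1\}$, where $X$ and $Y$ are nominal sets. Its \emph{rows} are the functions $M_x=M(x,-)$. The group acts on functions with domain $Y$ by $(\varphi\pi)(y)=\varphi(y\pi^{-1})$, so that $M_{x\pi}=M_x\pi$. The \emph{Hankel matrix} of a language $L$ is $M(t,c)=L(c[t])$, and its rows are the derivatives of $L$. We apply to a language any terminology defined for its Hankel matrix.

\section{Shadows and cubes}\label{sec:shadows}

Fix a matrix $M$. We introduce two ways of measuring how an entry $M(x,y)$ depends on the atoms shared by $x$ and $y$.

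\para{Shadows}
The shadow of a function on $S$ is what remains when its atoms outside $S$ are renamed apart from the argument.

\begin{defi}
Let $\varphi$ be a function from $Y$ to a ring, with a finite support $T$, and let $S\subseteq\D$ be finite. The \emph{shadow} $\varphi^S$ is defined by
\[
\varphi^S(y)=(\varphi\pi)(y)\qquad\text{for any $\pi\in G_S$ with } T\pi\cap\supp(y)\subseteq S.
\]
\end{defi}

If $\pi,\pi'$ are two such permutations, then $\pi^{-1}\pi'$ agrees on $T\pi$ with a permutation that fixes $S\cup\supp(y)$. Hence the value does not depend on $\pi$, and therefore not on $T$. The following properties are immediate:
\begin{itemize}
\item $(\varphi\pi)^{S\pi}=\varphi^S\pi$ for all $\pi$, and $(\varphi\pi)^S=\varphi^S$ for $\pi\in G_S$, so $\varphi^S$ is supported by $S$;
\item $\varphi^S(y)=\varphi(y)$ whenever $T\cap\supp(y)\subseteq S$;
\item the map $\varphi\mapsto\varphi^S$ is linear.
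\end{itemize}
Moreover, $(\varphi^S)^P=\varphi^P$ for $P\subseteq S$. To evaluate both sides at $y$, take $\pi\in G_P$ that moves $(T\cup S)\setminus P$ outside $\supp(y)$; both sides are then $(\varphi\pi)(y)$.

Write $\Sh(S)=\{M_x^S:x\in X\}$. For $P\subseteq S$ we have $\Sh(P)\subseteq\Sh(S)$, because $M_x^P=M_{x\pi}^S$ for any $\pi\in G_P$ that moves $\supp(x)\setminus P$ outside $S$.

\begin{defi}
A matrix has \emph{finite index} if $\Sh(S)$ is finite for every finite $S$.
\end{defi}

In this case, for each $k$, the pairs $(S,\varphi)$ with $|S|\le k$ and $\varphi\in\Sh(S)$ form an orbit finite set.

\para{Cubes}
For a function $g$ from the subsets of a finite set to a ring, put
\[
\hat g(I)=\sum_{J\subseteq I}(-1)^{|I\setminus J|}g(J),\qquad\text{so that}\qquad g(I)=\sum_{J\subseteq I}\hat g(J).
\]
We say that $g$ has \emph{degree} at most $d$ if $\hat g(I)=0$ whenever $|I|>d$. This holds for every linear combination of functions that each depend on at most $d$ coordinates.

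\begin{defi}
Let $\tau_1,\dots,\tau_k$ be pairwise disjoint transpositions of atoms, and let $\tau_I$ be the product of the $\tau_i$ with $i\in I$. A function of the form
\[
g(I)=M(x\tau_I,y)\qquad\text{for }I\subseteq\{1,\dots,k\}
\]
is a \emph{cube} of $M$. The matrix has \emph{bounded degree} over a ring if the degrees of its cubes over that ring are bounded. When no ring is named, it is $\Z$. The matrix has \emph{bounded sensitivity} if there is a bound on $k$ for cubes with $g(\{i\})\ne g(\emptyset)$ for all $i$.
\end{defi}

We need two results on functions $g$ with values in $\{0,1\}$.
\begin{itemize}
\item If for every $I$ there are at most $s$ coordinates whose flip changes $g(I)$, then $g$ has degree at most $s^2$ over $\Z$~\cite{Hua19}.
\item If $g$ has degree at most $d$ over $\Z$, then there are at most $2d^2$ pairwise disjoint sets $I$ with $g(I)\ne g(\emptyset)$~\cite{NS94}.
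\end{itemize}
Any vertex $x\tau_I$ of a cube can serve as its origin. So the first result gives:

\begin{lem}\label{lem:huang}
A matrix of bounded sensitivity has bounded degree.
\end{lem}

Shadows give rise to cubes. For disjoint finite sets $S$ and $U$, the function
\begin{equation}\label{eq:shcube}
P\mapsto M_x^{S\cup P}(y)\qquad\text{for }P\subseteq U
\end{equation}
is a cube. Indeed, first move the atoms of $x$ outside $S\cup U$ away from $y$. Then pair each $a\in U$ with a fresh atom $a'$, and let $\tau_a=(a\;a')$. The value~\eqref{eq:shcube} is now $M(x\tau_U\tau_P,y)$. For $P$ disjoint from $S$, write
\[
\mu_S(x,y;P)=\sum_{P'\subseteq P}(-1)^{|P\setminus P'|}M_x^{S\cup P'}(y).
\]

\begin{lem}\label{lem:expansion}
Suppose that all cubes of $M$ have degree at most $d$. Then $\mu_S(x,y;P)=0$ for $|P|>d$. There are integers $e(n,i)$ such that for all $x$ and all finite $U$,
\[
M_x^U=\sum_{P\subseteq U,\ |P|\le d}e(|U|,|P|)\cdot M_x^P .
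\]
\end{lem}
\begin{proof}
The first claim holds because~\eqref{eq:shcube} is a cube. So $M_x^U(y)$ is the sum of $\mu_\emptyset(x,y;P)$ over all $P\subseteq U$ of size at most $d$. Collecting terms gives the second claim, with $e(n,i)=\sum_{j=0}^{d-i}(-1)^j\binom{n-i}{j}$.
\end{proof}

\section{Rank, rectangles and protocols}

We now relate the notions of Section~\ref{sec:shadows} to three classical measures of a matrix, each with finiteness relaxed to orbit finiteness.

\subsection{Rank}

\begin{defi}
A matrix is \emph{linear} over a field $K$ if its rows lie in the span of an orbit finite equivariant set of finitely supported functions $Y\to K$.
\end{defi}

\begin{lem}\label{lem:linear}
A matrix that is linear over $K$ has finite index and bounded degree over $K$.
\end{lem}
\begin{proof}
Let $\Phi$ be the spanning set, and let its elements have at most $d$ atoms. Write $M_x=\sum_i\alpha_i\varphi_i$ with $\varphi_i\in\Phi$. Then
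\[
M(x\tau_I,y)=\sum_i\alpha_i\,(\varphi_i\tau_I)(y).
\]
Each summand depends only on those transpositions that meet $\supp(\varphi_i)$, and there are at most $d$ of them. This bounds the degree.

We also have $M_x^S=\sum_i\alpha_i\varphi_i^S$, and $\varphi^S$ depends only on the $G_S$-orbit of $\varphi$. So $\Sh(S)$ lies in a space of some finite dimension $n$. A function in that space is determined by its values at $n$ suitable points. Hence at most $2^n$ of its members have values in $\{0,1\}$.
\end{proof}

\begin{lem}\label{lem:two}
A matrix has bounded sensitivity if it has bounded degree over a field of characteristic $0$, or over two fields of different characteristics.
\end{lem}
\begin{proof}
Let $d$ bound the degrees. Suppose that sensitivity is unbounded, and fix a large $N$. By Ramsey's theorem there is a cube $g$ with $N$ coordinates such that $g(I)=h(|I|)$ for a function $h$ with $h(0)\ne h(1)$. In each of the given fields,
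\[
h(n)=\sum_{j\le d}c_j\binom nj\qquad\text{for }0\le n\le N,
\]
where $c_j$ is the common value of $\hat g$ on sets of size $j$.

In characteristic $0$, take $N=2d$. Then $h$ is a polynomial of degree at most $d$ that takes some value $d+1$ times, so it is constant.

In characteristic $p$, let $p^a>d$. Then $\binom{n+p^a}{j}\equiv\binom nj \pmod p$ for $j\le d$. Since $h$ has values in $\{0,1\}$, it has period $p^a$. A second prime gives a period $q^b$. For $N\ge p^a+q^b$, the theorem of Fine and Wilf shows that $h$ is constant.

Both cases contradict $h(0)\ne h(1)$.
\end{proof}

\subsection{Rectangles}

A \emph{family of rectangles} is an orbit finite set $Z$ together with sets $X_z\subseteq X$ and $Y_z\subseteq Y$, for $z\in Z$, such that $X_{z\pi}=X_z\pi$ and $Y_{z\pi}=Y_z\pi$. It is a \emph{rectangle cover} of $M$ if the sets $X_z\times Y_z$ cover $X\times Y$, and $M$ is constant on each of them.

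\begin{lem}\label{lem:rect}
If the set of pairs with $M(x,y)=1$ is the union of a family of rectangles, then $M$ has finite index. If $M$ has a rectangle cover, then it has finite index and bounded sensitivity.
\end{lem}
\begin{proof}
For the first claim, fix $S$. Define the \emph{profile} of $x$ to be the set of $G_S$-orbits of the pairs $(z,\supp(z)\cap\supp(x))$ with $x\in X_z$. There are finitely many profiles, and they are invariant under $G_S$. We show that the profile of $x$ determines $M_x^S$.

Let $x$ and $x'$ have the same profile, and let $M_x^S(y)=1$. After applying an element of $G_S$ to $x$, we may assume that $x$ and $y$ share only atoms of $S$. Then $(x,y)\in X_z\times Y_z$ for some $z$. After applying an element of $G_S$ to $x'$, we may assume that
\[
x'\in X_z\qquad\text{and}\qquad\supp(z)\cap\supp(x')=\supp(z)\cap\supp(x).
\]
Now move the atoms of $x'$ outside $S\cup\supp(z)$ away from $y$. This keeps $x'$ in $X_z$, and leaves $x'$ and $y$ sharing only atoms of $S$. Hence $M_{x'}^S(y)=M(x',y)=1$.

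For the second claim, finite index follows from the first, applied to the rectangles with value $1$. If $(x,y)\in X_z\times Y_z$ and a transposition $\tau$ is disjoint from $\supp(z)$, then $x\tau\in X_z$ and so $M(x\tau,y)=M(x,y)$. Therefore at most $|\supp(z)|$ disjoint transpositions can change the entry.
\end{proof}

\subsection{Protocols}

Following~\cite{BLSY26}, let Alice hold $x$ and let Bob hold $y$. A \emph{protocol} has an orbit finite set of messages and a fixed number of steps. In each step a designated party sends a message, which is an equivariant function of that party's input and of the earlier messages. The last message must be the bit $M(x,y)$.

The inputs that produce a given sequence of messages form a rectangle. So a protocol yields a rectangle cover. The rest of this section proves the following.

\begin{prop}\label{prop:protocol}
A matrix of finite index and bounded degree has a protocol.
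\end{prop}

Let $d\ge1$ bound the degree. Say that $(x,y)$ is \emph{$j$-bounded over $S$} if
\[
\mu_S(x\pi,y;P)=0\qquad\text{for all $\pi\in G_S$ and all $P\subseteq\D\setminus S$ with $|P|>j$.}
\]
By Lemma~\ref{lem:expansion}, every pair is $d$-bounded over $\emptyset$. If $(x,y)$ is $0$-bounded over $S$, then
\[
M(x,y)=\sum_{P\subseteq\supp(x)\setminus S}\mu_S(x,y;P)=M_x^S(y).
\]
The parties will enlarge $S$ until this happens.

\begin{lem}\label{lem:step}
There are equivariant functions $H(x,S)$ and $H'(y,S)$, whose values are sets of atoms of size bounded in terms of $|S|$, with the following property. If $(x,y)$ is $j$-bounded over $S$ and $1\le j\le d$, then it is $(j-1)$-bounded over $S\cup H(x,S)\cup H'(y,S)$.
\end{lem}
\begin{proof}
By a tuple we mean a nonempty sequence of at most $d$ distinct atoms outside $S$. We also use a tuple as a set. Alice colours a tuple $a$, and Bob colours a tuple $b$, by the $G_S$-orbits of
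\[
\big(a,\ M_x^{S\cup a}\big)\qquad\text{and}\qquad\big(b,\ \{\varphi\in\Sh(S\cup b):\varphi(y)=1\}\big)
\]
respectively. By finite index, the number of colours is bounded in terms of $|S|$.

For tuples $a,b$ of equal length, take any $\pi\in G_S$ with $a\pi=b$ and put
\[
\mu(a,b)=\mu_S(x\pi,y;b).
\]
This number depends only on the two colours. Indeed, it is an alternating sum of the values $\psi^{S\cup P}(y)$ for $P\subseteq b$, where $\psi=M_x^{S\cup a}\pi$. The function $\psi$ is determined by $b$ and by Alice's colour of $a$. Each $\psi^{S\cup P}$ is in $\Sh(S\cup b)$, so its value at $y$ can be read from Bob's colour of $b$.

Let $k=2d^2+1$. Call a colour \emph{frequent} if it is given to $k$ pairwise disjoint tuples. We claim that
\begin{equation}\label{eq:frequent}
\mu(a,b)=0\quad\text{if the colours of $a$ and of $b$ are both frequent.}
\end{equation}
Suppose otherwise. Take disjoint tuples $a^1,\dots,a^k$ with the colour of $a$, and disjoint tuples $b^1,\dots,b^k$ with the colour of $b$. Choose $\pi\in G_S$ with $a^i\pi=b^i$ for all $i$. Consider the cube
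\[
g(P)=M_{x\pi}^{S\cup P}(y)\qquad\text{for }P\subseteq b^1\cup\dots\cup b^k .
\]
For every $i$ we have $\hat g(b^i)=\mu(a^i,b^i)\ne0$, so $g(P_i)\ne g(\emptyset)$ for some $P_i\subseteq b^i$. These are more than $2d^2$ disjoint sets, which contradicts the bound of~\cite{NS94}.

If a colour is not frequent, then a maximal disjoint family of its tuples gives a set of at most $kd$ atoms that meets all its tuples. To make an equivariant choice, let $H(x,S)$ be the union, over all of Alice's colours, of all inclusion-minimal sets of at most $kd$ atoms that meet every tuple of that colour. Each colour contributes at most $d^{kd}$ such sets: each of them is found by at most $kd$ steps of picking a tuple not yet met and choosing one of its atoms. Define $H'(y,S)$ in the same way from Bob's colours. A tuple that avoids both sets has a frequent colour for each party.

Let $S'=S\cup H(x,S)\cup H'(y,S)$. Take $\pi\in G_{S'}$ and a set $P$ disjoint from $S'$ with $|P|\ge j$. By M\"obius inversion,
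\[
\mu_{S'}(x\pi,y;P)=\sum_{U\subseteq S'\setminus S}\mu_S(x\pi,y;P\cup U).
\]
The pair is $j$-bounded over $S$, so a summand can be nonzero only if $U=\emptyset$ and $|P|=j$. In that case enumerate $P$ as a tuple $b$, and put $a=b\pi^{-1}$. Both tuples avoid $S'$, so the summand $\mu(a,b)$ is zero by~\eqref{eq:frequent}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:protocol}]
Start with $S=\emptyset$. Repeat $d$ times: Alice sends $H(x,S)$, Bob sends $H'(y,S)$, and both add these sets to $S$. The pair is now $0$-bounded over $S$, and $|S|$ is bounded. Alice sends $(S,M_x^S)$, which ranges over an orbit finite set. Bob answers $M_x^S(y)$.
\end{proof}

\section{Myhill-Nerode theorem}

The last ingredient is an automaton built from the language. Its states are shadows of derivatives.

\begin{lem}\label{lem:syntactic}
If a language $L$ has finite index and bounded degree, then its characteristic function is computed by a weighted automaton over $\Z$.
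\end{lem}
\begin{proof}
Let $M$ be the Hankel matrix and let $d$ bound its degree. The states are the pairs $(P,\varphi)$ with $|P|\le d$ and $\varphi\in\Sh(P)$. They form an orbit finite set. Put $\gamma(P,\varphi)=\varphi(\Box)$.

A \emph{representative} of $(P,\varphi)$ is a tree $t$ with $M_t^P=\varphi$. Call its atoms outside $P$ \emph{private}. They can be chosen to avoid any given finite set, and
\begin{equation}\label{eq:rep}
L(c[t])=\varphi(c)\qquad\text{if $c$ contains no private atom of $t$.}
\end{equation}

Consider a letter $\sigma$ of arity $n$ and states $q_i=(P_i,\varphi_i)$. Let $U$ be the union of $\supp(\sigma)$ and all the $P_i$. Choose representatives $t_i$ whose sets of private atoms are disjoint from each other and from $U$, and put
\[
\psi=M_{\sigma(t_1,\dots,t_n)}^U .
\]
So $\psi(c)=L(c[\sigma(t_1,\dots,t_n)])$ once the private atoms also avoid $c$. By~\eqref{eq:rep}, the representatives can be replaced one at a time without changing this value. Hence $\psi$ is an equivariant function of $(\sigma,q_1,\dots,q_n)$. Define
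\[
\delta(\sigma,q_1,\dots,q_n)=\sum_{P\subseteq U,\ |P|\le d}e(|U|,|P|)\cdot(P,\psi^P).
\]
Let $E$ be the linear map that sends $(P,\varphi)$ to $\varphi$. By Lemma~\ref{lem:expansion}, $E(\delta(\sigma,q_1,\dots,q_n))=\psi$.

We prove $E(v_t)=M_t$ by induction on $t$. Let $t=\sigma(s_1,\dots,s_n)$, and fix a context $c$. For each $i$ and each state $q$ that appears in $v_{s_i}$, choose a representative $t_{i,q}$. Make all private atoms distinct, and outside $c$ and $t$. Then
\[
E(v_t)(c)=\sum_{q_1,\dots,q_n}v_{s_1}(q_1)\cdots v_{s_n}(q_n)\cdot L\big(c[\sigma(t_{1,q_1},\dots,t_{n,q_n})]\big).
\]
Fix $q_2,\dots,q_n$, and let $c'=c[\sigma(\Box,t_{2,q_2},\dots,t_{n,q_n})]$. By~\eqref{eq:rep} and the induction hypothesis,
\[
\sum_{q_1}v_{s_1}(q_1)\,L(c'[t_{1,q_1}])=E(v_{s_1})(c')=L(c'[s_1]).
\]
Treating the other arguments in the same way gives $E(v_t)(c)=L(c[t])$. For $c=\Box$ this says $\val(t)=L(t)$.
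\end{proof}

\begin{thm}[Linear Myhill-Nerode theorem]\label{thm:MN}
For a language $L$ of words or trees, the following conditions are equivalent:
\begin{enumerate}
\item $L$ is linear over $\Q$;
\item $L$ is linear over two fields of different characteristics;
\item $L$ has finite index and bounded sensitivity;
\item $L$ has finite index and bounded degree;
\item $L$ has a protocol;
\item $L$ has a rectangle cover;
\item the characteristic function of $L$ is computed by a weighted automaton over $\Z$.
\end{enumerate}
\end{thm}
\begin{proof}
Each of (1) and (2) implies (3), by Lemmas~\ref{lem:linear} and~\ref{lem:two}. Lemma~\ref{lem:huang} gives (3)$\Rightarrow$(4), and Proposition~\ref{prop:protocol} gives (4)$\Rightarrow$(5). We have already observed that (5)$\Rightarrow$(6), and Lemma~\ref{lem:rect} gives (6)$\Rightarrow$(3). Lemma~\ref{lem:syntactic} gives (4)$\Rightarrow$(7). Finally, assume (7). By~\eqref{eq:split}, every derivative is an integer combination of the functions $c\mapsto\lambda_c(q)$. So $L$ is linear over every field.
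\end{proof}

\begin{defi}
A language is \emph{regular} if it satisfies these conditions.
\end{defi}

\begin{exa}
One field of positive characteristic is not enough in (2). By Example~\ref{ex:count}, the set of words with an even number of distinct letters is linear over $\Z_2$. Consider a prefix $a_1\cdots a_k$ and a suffix $b_1\cdots b_k$, with all letters distinct. Applying any one transposition $(a_i\;b_i)$ to the prefix changes membership. So sensitivity is unbounded.
\end{exa}

\begin{cor}\label{cor:closure}
Regular languages are closed under Boolean operations. A language is regular if it is recognized by an unambiguous automaton, or if both it and its complement are recognized by nondeterministic automata.
\end{cor}
\begin{proof}
For the first claim, run two protocols one after the other.

Given a nondeterministic automaton for $L$, let $X_q$ be the set of trees that have a run with $q$ at the root. Let $Y_q$ be the set of contexts that have an accepting run with $q$ in the hole. These rectangles have union $\{(t,c):c[t]\in L\}$. So $L$ has finite index by Lemma~\ref{lem:rect}. An automaton for the complement completes them to a rectangle cover.

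If the automaton is unambiguous, then the rectangles are disjoint, and so
\[
L(c[t\tau_I])=\sum_{q\,:\,c\in Y_q}[\,t\in X_{q\tau_I}\,],
\]
where the bracket is $1$ if the condition holds and $0$ otherwise. For a fixed cube, only finitely many summands are ever nonzero. Each depends on at most $|\supp(q)|$ coordinates. So the degree is bounded.
\end{proof}

\section{Modular automata}\label{sec:modular}

For algorithms, we assume that orbit finite sets and equivariant functions are given by finite representations as in~\cite{BKL14}.

\begin{defi}
A \emph{modular automaton} is a weighted automaton over a finite commutative ring $R$, together with a set $F\subseteq R$. It accepts the trees whose value is in $F$.
\end{defi}

By Theorem~\ref{thm:MN}(7), every regular language is recognized by a modular automaton, over any nonzero $R$. Modular automata are effectively closed under Boolean operations. For complement, change $F$. Given automata over $R$ and $R'$, take the disjoint union of their states, and read their weights as elements $(r,0)$ and $(0,r')$ of $R\times R'$. Tuples that mix states of the two automata get weight zero. The new value is the pair of the old ones.

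The ring may now involve several characteristics, so the linear algebra of~\cite{BFKM24} does not apply directly. We show instead that a few atoms per edge suffice.

\begin{thm}\label{thm:modular}
It is decidable whether some tree is accepted both by a given nondeterministic automaton and by a given modular automaton. In particular, emptiness and inclusion are decidable for modular automata, and so is inclusion of a nondeterministic language in a modular one.
\end{thm}
\begin{proof}
Let $d\ge1$ bound the number of atoms in the states of both automata. Let $m$ be the characteristic of $R$, and put $N=m\cdot d!$. For $1\le j\le d$, the number $\binom Nj=\frac Nj\binom{N-1}{j-1}$ is divisible by $m$. By Ramsey's theorem we can compute $k$ with the following property: whenever the subsets of size at most $d$ of a $k$-element set are coloured by $R$, there is an $N$-element subset on which the colour depends only on size.

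Suppose that some tree is accepted by both automata. Choose one with the fewest nodes, and among these one with the most atoms. Fix an accepting run of the nondeterministic automaton on it. Consider any decomposition $c[t]$ of this tree, and let $q$ be the state of the run at the root of $t$.

\para{Few atoms are shared}
We claim that $c$ and $t$ share fewer than $k+d$ atoms. Otherwise there are $k$ shared atoms outside $\supp(q)$. Let $\tau_1,\dots,\tau_k$ swap them with distinct fresh atoms. By~\eqref{eq:split},
\[
g(I)=\val(c[t\tau_I])=\sum_p v_t(p)\,\lambda_c(p\tau_I)
\]
has degree at most $d$ over $R$. Take a set $J$ of size $N$ on whose subsets of size $j\le d$ the function $\hat g$ has a constant value $r_j$. Then
\[
g(J)=g(\emptyset)+\sum_{j=1}^d\binom Nj r_j=g(\emptyset).
\]
So $c[t\tau_J]$ is accepted by the modular automaton, and by the nondeterministic one by Lemma~\ref{lem:swap}. It has the same number of nodes and more atoms, a contradiction.

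\para{The height is bounded}
Define the \emph{type} of the root of $t$ to be $(S,q,w)$. Here $S$ consists of the shared atoms and the atoms of $q$. The function $w$ maps each $G_S$-orbit $O$ of states of the modular automaton to $\sum_{p\in O}v_t(p)$. Since $|S|<k+2d$ and $R$ is finite, the types lie in an orbit finite set, with a computable number $B$ of orbits.

Let $t'$ be any tree that shares with $c$ only atoms of $S$. Two states that appear in $v_{t'}$, or one in $v_t$ and one in $v_{t'}$, have the same value of $\lambda_c$ if they are in the same $G_S$-orbit. This is because they are then related by a permutation that fixes $S\cup\supp(c)$. Hence $\val(c[t'])$ depends only on the orbit sums of $v_{t'}$.

Now suppose that the type of a proper subtree $t'$ of $t$ is mapped to the type of $t$ by some $\pi$. We may choose $\pi$ so that $t'\pi$ shares with $c$ only atoms of $S$. Then $c[t'\pi]$ is a smaller tree accepted by both automata. So the types along a branch are in different orbits, and every branch has at most $B$ nodes.

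There are finitely many orbits of such trees, and the algorithm tests one tree from each.
\end{proof}

\begin{prop}
Let $R$ be a finite commutative semiring that is not a ring. It is undecidable whether a weighted automaton over $R$ gives the value $0$ to some word.
\end{prop}
\begin{proof}
If a sum of $n\ge1$ copies of $1$ were $0$, then $1$ would have an additive inverse and $R$ would be a ring. Take a nondeterministic register automaton without guessing, and give its transitions weight $1$. A word then has value $0$ exactly when it has no accepting run. The existence of such a word is undecidable~\cite{NSV04}.
\end{proof}

\part{The limits of unambiguity}

\section{Separation}\label{sec:sep}

Both counterexamples use the same pair of languages.

A \emph{list} is a chain of unary letters from $\D$ that ends in one of two nullary letters, $\mathsf a$ or $\mathsf b$. A \emph{query tree} is either a list, or a tree
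\[
e(t_1,t_2,s)
\]
where $e\in\D$ is used as a ternary letter, $t_1,t_2$ are query trees, and $s$ is a list. We call $s$ a \emph{side list}, and we call the other lists in a query tree its \emph{leaves}. An atom \emph{occurs} in a tree if it labels some unary node of that tree.

\begin{defi}\label{def:AB}
The sets $A$ and $B$ of query trees are defined by induction. A list is in $A$ if it ends in $\mathsf a$, and in $B$ if it ends in $\mathsf b$. A tree $e(t_1,t_2,s)$ is in $A$ if
\begin{itemize}
\item[(A1)] $t_1\in A$ and $t_2\in A$; or
\item[(A2)] $e$ does not occur in $t_1$, and $e$ occurs in $t_2$.
\end{itemize}
It is in $B$ if
\begin{itemize}
\item[(B1)] $t_1\in B$, and $e$ does not occur in $t_2$; or
\item[(B2)] $e$ occurs in $t_1$, and $t_2\in B$.
\end{itemize}
\end{defi}

\begin{lem}\label{lem:disjoint}
The languages $A$ and $B$ are disjoint. Each is recognized by a nondeterministic automaton with one register.
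\end{lem}
\begin{proof}
By induction, (A1) contradicts (B1) in $t_1$ and contradicts (B2) in $t_2$. Clause (A2) contradicts (B1) in $t_2$ and contradicts (B2) in $t_1$.

Each clause makes a single claim about each of $t_1,t_2$: membership in $A$, membership in $B$, or whether one atom occurs. These claims serve as states, together with finitely much information that checks the shape of the tree. A claim about the occurrence of $e$ is verified by similar claims about $e$ in the children.
\end{proof}

\begin{thm}\label{thm:sep}
No language that is linear over some field contains $A$ and is disjoint from $B$. In particular, $A$ and $B$ are not separated by any regular language, and hence not by any unambiguous automaton.
\end{thm}
\begin{proof}
Suppose that $L$ is such a language, linear over $K$. By Lemma~\ref{lem:linear}, there is $n\ge1$ such that all cubes of $L$ have degree less than $n$ over $K$.

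We use query trees of one fixed shape. Side lists are empty and omitted from the notation. The ternary nodes and the leaves form a complete binary tree, with the leaves at height $0$ and the root at height $n$. The ternary nodes carry fixed distinct atoms. Each leaf has $n$ unary nodes, called \emph{slots}. Slot $i$ of a leaf $\ell$ carries either a private atom, used nowhere else, or the atom of the ancestor of $\ell$ at height $i$. The final letters of the leaves are arbitrary. For a node $v$ at height $k$, let $T_v$ be the set of possible subtrees at $v$ in which all slots $i>k$ are private.

We compute with formal integer combinations of trees. The \emph{mass} of a combination is the sum of its coefficients. Let $U_{\ell,i}$ be the linear operator that puts the ancestor's atom into slot $i$ of $\ell$. A \emph{difference at $v$} is a combination
\[
(1-U_{\ell,1})\cdots(1-U_{\ell,k})\,t ,
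\]
where $k$ is the height of $v$, the tree $t$ is in $T_v$, and $\ell$ is a leaf of $t$ with all slots private.

\para{Claim}
For each $v$, some integer combination $\Phi$ of differences at $v$ is equal to $\alpha-\beta$, where $\alpha$ is a combination of trees from $T_v\cap A$, $\beta$ is a combination of trees from $T_v\cap B$, and both have mass $1$.

At height $0$, a difference is a single list. Take the list ending in $\mathsf a$ minus the list ending in $\mathsf b$.

Let $v$ have height $k+1$ and carry the atom $e$. Let $\Phi_1=\alpha_1-\beta_1$ and $\Phi_2=\alpha_2-\beta_2$ be given for its children. The atom $e$ occurs in no tree of these combinations. Obtain $\Phi_j'$ from $\Phi_j$ by applying $U_{\ell,k+1}$ to each of its differences, where $\ell$ is the leaf used by that difference. Then $e$ occurs in every tree of $\Phi'_j$, and $\Phi'_j$ has the same mass as $\Phi_j$, which is $0$. Extend $e(-,-)$ bilinearly, and put
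\[
\Phi=e(\Phi_1-\Phi_1',\ \beta_2)+e(\alpha_1,\ \Phi_2-\Phi_2').
\]
This is a combination of differences at $v$. When it is expanded, the two terms $e(\alpha_1,\beta_2)$ cancel, leaving
\[
\Phi=\big(e(\alpha_1,\alpha_2)-e(\alpha_1,\Phi_2')\big)-\big(e(\beta_1,\beta_2)+e(\Phi_1',\beta_2)\big).
\]
The trees in the four terms satisfy (A1), (A2), (B1) and (B2) respectively. Each bracket has mass $1$. This proves the claim.

\medskip
Apply the claim to the root, and extend $L$ linearly, with values in $K$. Since $L$ is $1$ on $A$ and $0$ on $B$, we get $L(\Phi)=1$. On the other hand, consider a difference at the root, with leaf $\ell$. The operator $U_{\ell,i}$ applies to the list $\ell$ the transposition of a private atom with an ancestor's atom, and these $n$ transpositions are disjoint. So the value of $L$ on this difference is $\pm\hat g(\{1,\dots,n\})$ for a cube $g$ of $L$, and this is zero. Hence $L(\Phi)=0$, a contradiction.

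The last sentence of the theorem follows from Corollary~\ref{cor:closure}.
\end{proof}

\section{Complementation}\label{sec:compl}

We first exhibit trees for which a run can rule out neither $A$ nor $B$. We then use them to build an unambiguous language whose complement has no automaton.

\subsection{Trees that cannot be refuted}

Define shapes $H(a,b)$ of query trees, for natural numbers $a,b$ that are not both zero.
\begin{itemize}
\item $H(a,0)$ is a list ending in $\mathsf a$, and $H(0,b)$ is a list ending in $\mathsf b$.
\item For $a,b\ge1$, the shape $H(a,b)$ is $e\big(H(a,b-1),\,H(a-1,b),\,s\big)$, where $s$ is a list.
\end{itemize}
In a tree of this shape, we take all lists to be nonempty, and all ternary and unary nodes to carry pairwise distinct atoms. The atoms of ternary nodes are called \emph{queries}. To \emph{insert} an atom into a list is to replace one of its atoms by the given one.

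\begin{lem}\label{lem:hard}
Let $t$ have shape $H(a,b)$, and let each leaf $\ell$ be given a set $Z_\ell$ of forbidden atoms.
\begin{enumerate}
\item If every $Z_\ell$ contains fewer than $a$ queries of $t$, then $t$ can be turned into a tree of $A$.
\item If every $Z_\ell$ contains fewer than $b$ queries of $t$, then $t$ can be turned into a tree of $B$.
\end{enumerate}
In both cases it is enough to insert into each leaf $\ell$ at most one query of $t$, which is not in $Z_\ell$. It does not matter which atom of the leaf is replaced.
\end{lem}
\begin{proof}
We use induction on $a+b$. If $t$ is a list, then the hypothesis of (1) forces $a\ge1$, so $t\in A$ already. The same holds for (2) and $B$.

Let $t=e(t_1,t_2,s)$, where $t_1$ has shape $H(a,b-1)$ and $t_2$ has shape $H(a-1,b)$. Changes made by the induction hypothesis never insert $e$.

For (1), suppose first that some leaf of $t_2$ does not forbid $e$. Insert $e$ there and change nothing else. Then (A2) holds. Otherwise every leaf of $t_2$ forbids $e$, and so it forbids fewer than $a-1$ queries of $t_2$. By induction, both $t_1$ and $t_2$ can be turned into trees of $A$. Then (A1) holds.

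For (2), suppose first that some leaf of $t_1$ does not forbid $e$. Insert $e$ there, and turn $t_2$ into a tree of $B$ by induction. Then (B2) holds. Otherwise every leaf of $t_1$ forbids fewer than $b-1$ queries of $t_1$. Turn $t_1$ into a tree of $B$ and leave $t_2$ unchanged. Then (B1) holds.
\end{proof}

\subsection{An unambiguous language}

The automata of Lemma~\ref{lem:disjoint} are ambiguous, since they choose between two clauses. We use the side lists to make this choice. For an atom $n$, define $A_n\subseteq A$ and $B_n\subseteq B$ as in Definition~\ref{def:AB}, with $A_n,B_n$ in place of $A,B$, and with the following restriction at a node $e(t_1,t_2,s)$:
\begin{itemize}
\item if $n$ occurs in $s$, then only (A1) and (B1) may be used;
\item otherwise, only (A2) and (B2) may be used.
\end{itemize}

A \emph{table} is a chain of unary letters $(p,n)\in\D^2$, called \emph{entries}, that ends in a nullary letter. We call $p$ the \emph{key} and $n$ the \emph{name} of the entry. For a table $\theta$, let $\theta(p)$ be the name in the topmost entry with key $p$, if there is one. Finally, add a binary letter $p\langle-,-\rangle$ for each atom $p$.

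\begin{defi}
The language $W$ consists of the trees
\[
p_1\big\langle t_1,\ p_2\langle t_2,\ \dots\ p_m\langle t_m,\theta\rangle\dots\rangle\big\rangle ,
\]
where $t_1,\dots,t_m$ are query trees and $\theta$ is a table, such that for some $i$ the name $n=\theta(p_i)$ is defined and
\[
t_1,\dots,t_{i-1}\in B_n\qquad\text{and}\qquad t_i\in A_n .
\]
\end{defi}

\begin{lem}
The language $W$ is recognized by an unambiguous automaton with two registers.
\end{lem}
\begin{proof}
We describe a run from the root downwards. It guesses $n$. At each binary node it either checks $t_j\in B_n$ and continues, or checks $t_j\in A_n$ and stops. When it stops at $i$, it carries $(p_i,n)$ down to the table and checks that $\theta(p_i)=n$. Subtrees with nothing left to check get a state that records only their shape.

The checks for $A_n$ and $B_n$ work as in Lemma~\ref{lem:disjoint}, and in addition they test whether $n$ occurs in each side list. Each state holds one of $n$, a query, or $(p_i,n)$, or else no atom at all. An occurrence test has at most one run, namely the one that gives the true answer in every subtree. So the clause used at each ternary node is determined, and there is at most one accepting run for given $i$ and $n$.

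The name $n$ is determined by $i$. If accepting runs stopped at $i$ and at $i'>i$, then $t_i$ would be in both $A$ and $B$, contrary to Lemma~\ref{lem:disjoint}.
\end{proof}

\begin{thm}\label{thm:compl}
The complement of $W$ is not recognized by any nondeterministic automaton. Hence unambiguous tree automata are not closed under complement.
\end{thm}
\begin{proof}
Suppose that an automaton with $d$ registers recognizes the complement. Build a tree as in the definition of $W$, with $m=d+1$. Each $t_j$ has shape $H(d+1,d+1)$, and each list has $d+1$ unary nodes. Let $r$ be the total number of lists. The table has more than $d(r+1)$ entries. All atoms in the tree are pairwise distinct.

No $p_i$ is a key, so the tree is not in $W$ and has an accepting run. For a list or the table, say that an atom is \emph{held} there if it belongs to the state of the run at the root of that subtree. By Lemma~\ref{lem:swap}, we can apply to each of these subtrees a transposition of two atoms that are not held there, and the result is still accepted. The subtrees are disjoint, so these changes can be made simultaneously. Every list has an atom that is not held there. Thus we can insert into it any one new atom that is not held there.

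Choose $i$ such that $p_i$ is not held at the table. Choose an entry $(p,n)$ such that $p$ is not held at the table and $n$ is not held at any list. Both choices are possible by counting. Make the following changes.
\begin{itemize}
\item Apply the transposition $(p\;p_i)$ to the table. Now $\theta(p_i)=n$.
\item Use Lemma~\ref{lem:hard}, with the held atoms as the forbidden ones, to turn $t_1,\dots,t_{i-1}$ into trees of $B$ and $t_i$ into a tree of $A$. Only leaves are changed.
\item Fix derivations of these memberships. Insert $n$ into the side list of each node at which the derivation uses (A1) or (B1).
\end{itemize}
The last step does not affect the occurrences of any query. So afterwards $t_1,\dots,t_{i-1}\in B_n$ and $t_i\in A_n$. Each list has been changed at most once. The resulting tree is in $W$ and is accepted, a contradiction.
\end{proof}

\begin{cor}
There is a tree language that has a protocol but is not recognized by any nondeterministic automaton.
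\end{cor}
\begin{proof}
The complement of $W$ is regular by Corollary~\ref{cor:closure}.
\end{proof}

\section{Perspectives}\label{sec:persp}

On trees, every Boolean-closed class that contains the unambiguous languages must go beyond nondeterministic automata. The regular languages form such a class, and they keep a Myhill-Nerode theorem and a decidable inclusion problem. We close with three questions.

\begin{itemize}
\item By Theorem~\ref{thm:MN}, the conjecture of~\cite{BLSY26} is equivalent to the following statement. If a weighted word automaton over $\Q$ takes only the values $0$ and $1$, then an unambiguous automaton computes the same function. We have neither proved nor refuted it.
\item Is every regular tree language a Boolean combination of unambiguous ones?
\item Suppose that a tree language and its complement are both recognized by nondeterministic automata. The language is regular by Corollary~\ref{cor:closure}. Must it be unambiguous?
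\end{itemize}

\end{document}
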